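\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{cor}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{\sc Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]

\newcommand{\fp}{\hfill $\Box$ \medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Trinomials and $t$-nomials]{Trinomials meet $t$-nomials in subcubically many points. Case of moderate degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P. Koiran, N. Portier, and S. Tavenas showed that a trinomial and a polynomial with $t$ terms, in two variables, have $O(t^3)$ isolated common zeros in the positive quadrant. Later work lowered the constant but not the exponent. We prove the bound $O(t^{7/3}(\log t)^2(\log D)^{4/3})$ for polynomials of degree at most $D$ with arbitrary real coefficients. It saves a power of $t$ whenever $D\leq \exp(t^{1/2-\varepsilon})$. As an application, the same exponent $7/3$ is obtained for most systems of real exponents of polynomial size.
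\end{abstract}

\maketitle

{\it A.M.S. Subject Classification.} Primary: 14P05, 26C10; Secondary: 30C15, 52C45.

\section{Introduction}

This paper deals with the simplest case of the fewnomial problem in which the order of growth of the number of solutions is unknown: two equations in two variables, one of which has three terms. We go below the cubic bound in a wide range of degrees. We do not obtain a subcubic bound which is independent of the degree.

\subsection{Sparse systems.}
A {\bf $t$-nomial} is a real polynomial with at most $t$ non-zero terms, and a solution of a system is {\bf positive} when all its coordinates are. By Descartes' rule, a non-zero $t$-nomial in one variable has at most $t-1$ positive zeros. In the 1970's, A.G. Kushnirenko asked for an analogue for systems. A.G. Khovanskii \cite{Kho} found a bound which depends only on the number of variables and of monomials, and F. Bihan and F. Sottile \cite{BS} improved it. Both bounds are exponential in the square of the number of monomials.

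\subsection{Systems containing a trinomial.}
Consider the system
\begin{equation}\label{sys}
\Phi(X,Y)=\Psi(X,Y)=0,
\end{equation}
where $\Phi$ has three terms and $\Psi$ is a $t$-nomial. Apart from trivial cases, a monomial change of variables turns its positive solutions into the zeros in $(0,1)$ of a function
\begin{equation}\label{f}
\sum_{j=1}^t c_j\,x^{\alpha_j}(1-x)^{\beta_j},\qquad c_j\in\mathbb R,
\end{equation}
with rational exponents. For integer exponents, the number of zeros is linear in $t$, as M. Avenda\~no \cite{Ave} proved (see also \cite{BE}).

In the general case, T.-Y. Li, J.M. Rojas, and X. Wang \cite{LRW} gave the bound $2^t-2$. The first polynomial bound, $\frac23t^3+5t$, is due to P. Koiran, N. Portier, and S. Tavenas \cite{KPT}. It was refined by S. M\"uller and G. Regensburger \cite{MR}, and then by B. El Hilany and S. Tavenas \cite{ET}, who reached
\begin{equation}\label{cubic}
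\tfrac13t^3-\tfrac32t^2+\tfrac{25}6t-3 .
\end{equation}
The companion question on intersection multiplicities is studied in \cite{Mou}.

The three cubic bounds come from one recursion, which goes back to M. Voorhoeve and A.J. van der Poorten \cite{VP}. The terms of (\ref{f}) are removed one by one with Rolle's theorem, and the $k$-th step loses the zeros of Wronskians of degree about $k^2/2$. Running through all the terms therefore costs a multiple of $t^3$.

\subsection{Statement of the main results.}
Throughout, $C$ denotes a positive absolute constant whose value may change from one occurrence to the next. In none of the results is anything assumed about the size or the arithmetic nature of the coefficients.

\begin{teo}\label{teo:1}
Let $t,D\geq2$. If $\Phi$ and $\Psi$ have degree at most $D$, the system $(\ref{sys})$ has at most
\[ C\,t^{7/3}(\log t)^2(\log D)^{4/3} \]
isolated positive solutions.
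\end{teo}

This is of smaller order than (\ref{cubic}) as soon as $\log D=o(t^{1/2}(\log t)^{-3/2})$. When $\log D=t^{o(1)}$, and in particular when the degree is polynomial in $t$, the bound is $t^{7/3+o(1)}$. In comparison, B\'ezout's bound is subcubic only for $D=o(t^{3/2})$.

Theorem \ref{teo:1} is derived from a statement on the functions (\ref{f}) which also allows irrational exponents.

\begin{defi}
Let $H\geq2$. A system of real pairs $(\alpha_j,\beta_j)$, $j=1,\ldots,t$, is {\bf $H$-admissible} if $|\alpha_j|,|\beta_j|\leq H$ for all $j$ and one of the following conditions holds:
\begin{itemize}
\item[a)] the numbers $\alpha_j,\beta_j$ are rational, with a common denominator $q\leq H$;
\item[b)] $|\alpha_j-\alpha_k|\geq1/H$ and $|\beta_j-\beta_k|\geq1/H$ whenever $j\neq k$.
\end{itemize}
\end{defi}

\begin{teo}\label{teo:2}
Let $t\geq2$ and let the exponents be $H$-admissible. If the function $(\ref{f})$ is not identically zero, it has at most
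\[ C\,t^{7/3}(\log t)^2(\log (tH))^{4/3} \]
zeros in $(0,1)$, counting multiplicities.
\end{teo}

A first consequence is that examples approaching (\ref{cubic}), if they exist, have very large degree.

\begin{cor}\label{cor:1}
Let $t\geq 2$ and $\varepsilon>0$. If a system $(\ref{sys})$ of degree at most $D$, $D\geq 2$, has at least $t^{7/3+\varepsilon}$ isolated positive solutions, then $\log D\geq C^{-1}t^{3\varepsilon/4}(\log t)^{-3/2}$.
\end{cor}

Condition b) holds for most exponents, which leads to

\begin{cor}\label{cor:2}
Let $t\geq2$, $A\geq1$, and $0<\varepsilon<1$. There is a subset of $[-A,A]^{2t}$ of relative measure at least $1-\varepsilon$ with the following property. For all exponents in that set and all real coefficients, the function $(\ref{f})$ either vanishes identically or has at most $C\,t^{7/3}(\log t)^2(\log(tA/\varepsilon))^{4/3}$ zeros in $(0,1)$.
\end{cor}

The proof runs as follows. We cut $(0,1)$ into about $t^{1/3}$ intervals. On each of them we remove, by Rolle's theorem, a set of about $t^{2/3}$ terms which depends on the interval and on the coefficients. The set is chosen so that one of the remaining terms dominates the others in a complex neighborhood of the interval. Jensen's formula then counts the zeros of what is left. Up to logarithms, each of the two steps costs $t^2$ per interval. Near $0$ and $1$ the parameters must be adjusted.

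Several ingredients are borrowed. Stopping the recursion before its end was done in \cite{ET}, two terms from the last. The choice of the intervals uses the random sampling method of K.L. Clarkson \cite{Cla} and of D. Haussler and E. Welzl \cite{HW}, in the spirit of J. Matou\v sek's shallow cuttings \cite{Mat}. Counting zeros through growth estimates is classical (see \cite{Tij}), and arithmetic lower bounds for the coefficients of a differential equation serve that purpose in \cite{BNY}.

\section{Auxiliary results}

It is convenient to work in the variable $s=\log(x/(1-x))$. Set
\[ \lambda(s)=\log(1+e^s),\qquad x=x(s)=\lambda'(s)=\frac{e^s}{1+e^s}. \]
Primes denote derivatives with respect to $s$, so that $x'=x(1-x)$. Both functions are holomorphic in a neighborhood of
\[ \Omega=\{s:|\im s|\leq1\}\cup\{s:\re s\leq-1\}, \]
and $|x|\leq1$ on $\Omega$. The half line $s\leq0$ corresponds to $0<x\leq1/2$, and (\ref{f}) becomes
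\[ f(s)=\sum_{j=1}^tc_jg_j(s),\qquad g_j(s)=e^{a_js+b_j\lambda(s)}, \]
where $a_j=\alpha_j$ and $b_j=-\alpha_j-\beta_j$.

In this section we assume that $t,H\geq2$, that the $g_j$ are linearly independent, that all $c_j\neq0$, and that $|a_j|,|b_j|\leq H$. We also assume that either all the $a_j,b_j$ are rational with a common denominator $q\leq H$, or $|a_j-a_k|\geq1/H$ for $j\neq k$. We write
\[ L=\log(tH)>1,\qquad \eta=(tH)^{-5}. \]
By $Z(h;I)$ we mean the number of zeros of $h$ in $I$, counting multiplicities. The letter $W$ stands for the Wronskian with respect to $s$, and $\|P\|$ for the sum of the absolute values of the coefficients of a polynomial $P$.

We have $g_j^{(n)}=p_{j,n}(x)g_j$, where
\[ p_{j,0}=1,\qquad p_{j,n+1}=(a_j+b_jx)p_{j,n}+x(1-x)\frac{dp_{j,n}}{dx}. \]
Hence $\deg p_{j,n}\leq n$ and $\|p_{j,n}\|\leq(2H+2t)^n\leq e^{2nL}$ for $n\leq t$. Let $J(x)$ be the $t\times t$ matrix with entry $p_{j,n}(x)$ in row $n=0,\ldots,t-1$ and column $j$. Then
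\begin{equation}\label{minors}
\|M\|\leq e^{2t^2L}\qquad\mbox{for every minor $M$ of $J$.}
\end{equation}
For an ordered set $S$ of indices, define the polynomial $P_S$ by
\[ W\big((g_j)_{j\in S}\big)=P_S(x)\prod_{j\in S}g_j,\qquad P_\emptyset=1 . \]
It is not identically zero, since the $g_j$ are analytic and linearly independent.

\begin{lemma}\label{wronsk}
Let $S$ have $k$ elements. Then $\deg P_S\leq k^2/2$, $\|P_S\|\leq e^{k^2L}$, and
\begin{equation}\label{factor}
P_S(x)=p\,x^{\nu}\prod_{\zeta}\Big(1-\frac x\zeta\Big),\qquad |p|\geq e^{-k^2L},
\end{equation}
where $\zeta$ runs over the non-zero roots of $P_S$. For $y\geq1$, at most $2k^2/y$ of these roots satisfy $|\zeta|\leq e^{-yL}$.
\end{lemma}

{\bf Proof.} The polynomial $P_S$ is the determinant of $(p_{j,n})$, $j\in S$, $0\leq n<k$. Thus $\deg P_S\leq k(k-1)/2$ and $\|P_S\|\leq k!\,e^{k(k-1)L}\leq e^{k^2L}$.

In the rational case, $q^np_{j,n}$ has integer coefficients, so $|p|\geq q^{-k(k-1)/2}$. In the other case, $p_{j,n}(0)=a_j^n$, so $p=P_S(0)$ is a Vandermonde determinant and $|p|\geq H^{-k(k-1)/2}$. This gives (\ref{factor}). Jensen's formula for $x^{-\nu}P_S$ in the unit disk yields
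\[ \sum_{|\zeta|<1}\log\frac1{|\zeta|}\leq\log\frac{\|P_S\|}{|p|}\leq2k^2L, \]
and the last assertion follows. \fp

For a proper subset $K$ of $\{1,\ldots,t\}$, ordered in any way, set
\begin{equation}\label{FK}
F_K=\frac{W\big((g_j)_{j\in K},f\big)}{\prod_{j\in K}g_j}=\sum_{j\notin K}c_j\,P_{(K,j)}(x)\,g_j .
\end{equation}
This is what remains of $f$ once the terms in $K$ have been removed, and $F_K\not\equiv0$. The next lemma is the recursion of \cite{VP} (see also \cite{KPT} and \cite{ET}), combined with Lemma \ref{wronsk}.

\begin{lemma}\label{rolle}
Let $K$ have $k<t$ elements and let $I$ be an interval. Suppose that either $y=1$, or $y>1$ and $I\subset(-\infty,-yL]$. Then
\begin{equation}\label{partial}
Z(f;I)\leq Z(F_K;I)+k+4k^3/y .
\end{equation}
In particular,
\begin{equation}\label{total}
Z(f;I)\leq t+6t^3/y .
\end{equation}
\end{lemma}

{\bf Proof.} We may assume that $I$ is compact. If $u,v$ are real analytic and linearly independent, then
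\begin{equation}\label{uv}
Z(u;I)\leq Z(W(v,u);I)+Z(v;I)+1 .
\end{equation}
Indeed, write $u=wu_1$ and $v=wv_1$, where $w$ is a polynomial and $u_1,v_1$ have no common zero in $I$. The zeros of $v_1$ divide $I$ into at most $Z(v_1;I)+1$ intervals. Applying Rolle's theorem to $u_1/v_1$ on each of them gives (\ref{uv}) for $u_1,v_1$. Since $W(v,u)=w^2W(v_1,u_1)$, it holds for $u,v$.

Number the terms so that $K=\{1,\ldots,k\}$. Put $W_j=W(g_1,\ldots,g_j)$ and $W_0=1$. For any analytic function $h$, Jacobi's identity for Wronskians reads
\begin{equation}\label{jacobi}
W\big(W_{j+1},W(g_1,\ldots,g_j,h)\big)=W_j\,W(g_1,\ldots,g_{j+1},h).
\end{equation}
Using (\ref{uv}) and (\ref{jacobi}) with $h=f$ and $j=0,\ldots,k-1$, we obtain
\[ Z(f;I)\leq Z(F_K;I)+k+2\sum_{j=1}^kZ(W_j;I). \]
As $0<x(s)<e^s$ on the real line, Lemma \ref{wronsk} gives $Z(W_j;I)\leq2j^2/y$. This proves (\ref{partial}). For $k=t-1$, the function $F_K$ has the same zeros as $W_t$, which proves (\ref{total}). \fp

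We now choose the terms to be removed. Set
\[ \psi_j(s)=\log|c_j|+a_js+b_j\lambda(s), \]
so that $|c_jg_j|=e^{\re\psi_j}$ on $\Omega$.

\begin{defi}
Let $I$ be a compact interval, $K\subset\{1,\ldots,t\}$, and $\rho$ an index not in $K$. The triple $(I,K,\rho)$ is {\bf dominated} if for every $j\notin K$
\begin{itemize}
\item[i)] $\psi_j\leq\psi_\rho$ on $I$;
\item[ii)] either $b_j\geq b_\rho$, or $\psi_j-\psi_\rho$ is monotone on $I$.
\end{itemize}
\end{defi}

\begin{lemma}\label{cut}
Let $\Delta$ be a compact interval and let $\kappa$ be a real number, $1\leq\kappa\leq t$. Then $\Delta$ is the union of at most $C(t/\kappa)\log t$ intervals $I$, each of which belongs to a dominated triple $(I,K,\rho)$ with $|K|\leq\kappa$.
\end{lemma}

{\bf Proof.} For $j\neq k$, the derivative of $\psi_j-\psi_k$ is a non-zero polynomial in $x$ of degree at most one. Hence $\psi_j-\psi_k$ has at most two real zeros. Let $E$ consist of the end points of $\Delta$ and of all such zeros lying in $\Delta$. Then $|E|\leq t^2$.

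Given an index $\rho$ and an interval with end points in $E$, call {\it conflict list} the set of those $j$ for which $\psi_j>\psi_\rho$ at some point of the interval. There are at most $t^5$ conflict lists. Draw $m=\lceil12(t/\kappa)\log t\rceil$ indices independently and uniformly. A given list with more than $\kappa/2$ elements is missed with probability at most $e^{-m\kappa/2t}\leq t^{-6}$. Therefore, there is a non-empty set $R$ of at most $m$ indices which meets every list with more than $\kappa/2$ elements.

Let $U=\max_{j\in R}\psi_j$. Divide $\Delta$ into maximal intervals on which $U$ coincides with a single function $\psi_\rho$, $\rho \in R$, and call them arcs. In the sequence of their indices, neighbors are distinct. There is no subsequence $j,k,j,k$ with $j\neq k$, for then $\psi_j-\psi_k$ would have three zeros. A sequence on at most $m$ symbols with these two properties has length at most $2m-1$ (see \cite{DS}). The end points of an arc lie in $E$ and its conflict list misses $R$. Consequently, that list has at most $\kappa/2$ elements.

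It remains to secure ii). Say that $(j,\sigma)$ is {\it exceptional} if $\sigma$ is interior to an arc with index $\rho$, $b_j<b_\rho$, and $\psi_j'(\sigma)=\psi_\rho'(\sigma)$. In that case $\psi_\rho-\psi_j$ is strictly convex with its minimum at $\sigma$. Thus, for all real $\sigma_1\neq\sigma$,
\[ (U-\psi_j)(\sigma_1)\geq(\psi_\rho-\psi_j)(\sigma_1)>(\psi_\rho-\psi_j)(\sigma)=(U-\psi_j)(\sigma). \]
So $\sigma$ is the unique point where $U-\psi_j$ is least, and each $j$ occurs in at most one exceptional pair.

List the exceptional pairs by increasing $\sigma$, and cut the arcs at the point of every $(\lfloor\kappa/2\rfloor+1)$-th pair. This adds at most $2t/\kappa$ intervals. Each resulting interval $I$ has at most $\kappa/2$ exceptional pairs with $\sigma$ in its interior. Let $K$ consist of their indices together with the conflict list of the arc containing $I$, and let $\rho$ be the index of that arc. Then $\rho\notin K$, $|K|\leq\kappa$, and i)--ii) hold. \fp

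The purpose of ii) is to carry the domination into the complex plane.

\begin{lemma}\label{complex}
Let $(I,K,\rho)$ be dominated. For $\sigma\in I$, set
\[ d(\sigma)=\min\{1,\operatorname{dist}(\sigma,\partial I)\},\qquad r(\sigma)=\max\{1/H,\,d(\sigma)/4\}. \]
Then $|c_jg_j(s)|\leq e^4|c_\rho g_\rho(s)|$ for all $j\notin K$ and $|s-\sigma|\leq r(\sigma)$.
\end{lemma}

{\bf Proof.} Put $\psi=\psi_j-\psi_\rho$ and $b=b_j-b_\rho$. We have $\psi(\sigma)\leq0$ and $|\psi'|\leq4H$ on $\Omega$. This settles the disk of radius $1/H$. For the disk of radius $d(\sigma)/4$, since $d$ is $1$-Lipschitz, it suffices to prove that
\begin{equation}\label{diamond}
\re\psi(\sigma+i\tau)\leq0,\qquad\sigma\in I,\quad|\tau|\leq d(\sigma)/3 .
\end{equation}
On the real line, $0<\lambda''\leq1/4$ and $|(\log\lambda'')'|=|1-2x|\leq1$. For $|\tau|\leq1$,
\[ \lambda(\sigma)-\re\lambda(\sigma+i\tau)=-\tfrac12\log\big(1-2\lambda''(\sigma)(1-\cos\tau)\big)\in[0,\lambda''(\sigma)\tau^2]. \]
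If $b\geq0$, it follows that $\re\psi(\sigma+i\tau)\leq\psi(\sigma)\leq0$. If $b<0$, it follows that
\[ \re\psi(\sigma+i\tau)\leq\psi(\sigma)+|b|\lambda''(\sigma)\tau^2, \]
and $\psi$ is monotone on $I$. Suppose that it increases, and write $d=d(\sigma)$. Taylor's formula at $\sigma+d\in I$ gives, for some $\xi\in[\sigma,\sigma+d]$,
\[ \psi(\sigma)=\psi(\sigma+d)-d\,\psi'(\sigma+d)-\tfrac12d^2|b|\lambda''(\xi)\leq-\frac{d^2}{2e}|b|\lambda''(\sigma). \]
If $\psi$ decreases, expand at $\sigma-d$ instead. Since $2e<9$, we get (\ref{diamond}). \fp

We also need lower bounds for $F_K$. The first one below deteriorates as $\sigma\to-\infty$, because the terms may cancel to a high order at $x=0$. The second one compares $F_K$ with itself and does not deteriorate.

\begin{lemma}\label{lower}
Let $K$ be a proper subset of $\{1,\ldots,t\}$ and $\sigma\leq0$. There exist $\sigma_*\in[\sigma-\eta,\sigma]$ and $s_*\in\mathbb C$, with $|s_*-\sigma_*|\leq\eta$, such that
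\begin{equation}\label{low1}
|c_j|g_j(\sigma_*)\leq e^{Ct^2(L+|\sigma|)}|F_K(s_*)|,\qquad j\notin K .
\end{equation}
If $\sigma\leq-2L$, then also
\begin{equation}\label{low2}
|F_K(\sigma_*+i\tau)|\leq e^{Ct^2L}|F_K(s_*)|,\qquad\tau\in\mathbb R .
\end{equation}
\end{lemma}

{\bf Proof.} Number the terms so that $K=\{1,\ldots,k\}$. For $0\leq j\leq t$, let $P_j=P_{(1,\ldots,j)}$, let $\nu_j\leq t^2/2$ be its order at $x=0$, and let $W_j=W(g_1,\ldots,g_j)$. For $j<t$, set
\[ \omega_j=\Big(\log\frac{W_{j+1}}{W_j}\Big)'=a_{j+1}+b_{j+1}x+(\log P_{j+1}(x))'-(\log P_j(x))'. \]
Given an analytic function $h$, put $h_j=W(g_1,\ldots,g_j,h)/W_j$. By (\ref{jacobi}),
\begin{equation}\label{chain}
h_0=h,\qquad h_{j+1}=h_j'-\omega_jh_j .
\end{equation}

{\bf First step.} We choose $\sigma_*$ away from the roots of the $P_j$. Altogether, $P_1,\ldots,P_t$ have at most $t^3$ non-zero roots $\zeta$. On $(-\infty,0]$ we have $(\log x)'=1-x\geq1/2$, so $\log x$ maps $[\sigma-\eta,\sigma]$ onto an interval of length at least $\eta/2$. Put $\epsilon=\eta/(16t^3)$. We can then pick $\sigma_*\in[\sigma-\eta,\sigma]$ so that $x_*=x(\sigma_*)$ satisfies
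\[ \big|\log x_*-\log|\zeta|\big|\geq2\epsilon\qquad\mbox{for all }\zeta . \]
Let $B$ be the closed disk with center $\sigma_*$ and radius $\delta=\epsilon/(16t^2H)$. As $|1-x|\leq2$ on $\Omega$, we have $\big|\log|x|-\log x_*\big|\leq\epsilon$ on $B$. Hence $|1-x/\zeta|$ and $|1-\zeta/x|$ are at least $\epsilon/2$ on $B$. Notice that $\log(1/\delta)\leq CL$. From (\ref{factor}) we deduce
\begin{equation}\label{Plow}
|P_j(x)|\geq e^{-Ct^2L}x_*^{\nu_j}\qquad\mbox{on }B .
\end{equation}
Moreover, summing over the non-zero roots of $P_j$,
\[ |(\log P_j(x))'|=|1-x|\,\Big|\nu_j+\sum_\zeta\frac x{x-\zeta}\Big|\leq\frac{2t^2}\epsilon\qquad\mbox{on }B, \]
so that $\delta|\omega_j|\leq1/2$ there. Let $s_*$ be a point of $B$ where $|F_K|$ is largest.

{\bf Second step.} Since $W_k(\sigma_*)\neq0$, we can subtract from $f$ a linear combination of $g_1,\ldots,g_k$ so that the difference $h$ satisfies $h^{(n)}(\sigma_*)=0$ for $n<k$. Then $h_j(\sigma_*)=0$ for $j<k$, and $h_k=F_K/P_k(x)$. Integrating (\ref{chain}) from $\sigma_*$, we find
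\[ \max_B|h_j|\leq\tfrac12\max_B|h_j|+\tfrac12\max_B|h_{j+1}|,\qquad j<k . \]
Consequently, $\max_B|h|\leq\max_B|h_k|$. By (\ref{Plow}) and Cauchy's inequalities,
\begin{equation}\label{jet}
|h^{(n)}(\sigma_*)|\leq e^{Ct^2L}x_*^{-\nu_k}|F_K(s_*)|,\qquad n=0,\ldots,t-1 .
\end{equation}

Write $h=\sum_j\widetilde c_jg_j$, where $\widetilde c_j=c_j$ for $j>k$. The column vector ${\bf h}=(h,h',\ldots,h^{(t-1)})$ is the product of $J(x)$ and the column $(\widetilde c_jg_j)_j$, and $\det J=P_t$. Cramer's rule, together with (\ref{minors}), (\ref{Plow}), and (\ref{jet}), gives
\[ |c_j|g_j(\sigma_*)\leq e^{Ct^2L}x_*^{-\nu_k-\nu_t}|F_K(s_*)|,\qquad j>k . \]
As $x_*\geq e^{\sigma-2}$, this proves (\ref{low1}).

{\bf Third step.} Assume that $\sigma\leq-2L$. Each $\omega_j$ is a rational function of $x$ without a pole at $x=0$, and $d/ds=x(1-x)\,d/dx$ preserves this class of functions. By (\ref{chain}), the monic differential operator $h\mapsto h_j$ has its coefficients in the same class. We use this for $j=t$ and for $j=k$.

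Fix $\tau\in\mathbb R$ and put $u=e^s$. For $\re s\leq-2L$ and $P_t(x)\neq0$, we have ${\bf h}(s+i\tau)=T(u){\bf h}(s)$, where
\[ T(u)=J\Big(\frac{ue^{i\tau}}{1+ue^{i\tau}}\Big)\,\operatorname{diag}\Big(e^{ia_j\tau}\Big(\frac{1+ue^{i\tau}}{1+u}\Big)^{b_j}\Big)\,J\Big(\frac u{1+u}\Big)^{-1}. \]
The matrix $P_t(x)T(u)$ is holomorphic in the disk $|u|\leq e^{-2L}$. In that disk $4H|u|\leq1$, so the entries of the diagonal factor have modulus at most $e$. By (\ref{minors}), the entries of $P_t(x)T(u)$ are at most $e^{Ct^2L}$ in modulus, uniformly in $\tau$.

Now, $T(u)$ is the transition matrix from $s$ to $s+i\tau$ of the monic differential equation of order $t$ satisfied by $g_1,\ldots,g_t$. We have just seen that the coefficients of this equation are bounded near $u=0$. By Gronwall's inequality, for our fixed $\tau$, the matrix $T(u)$ is bounded near $u=0$. Therefore, $x^{-\nu_t}P_t(x)T(u)$ is also holomorphic in the disk. On the boundary circle $|x|\geq e^{-2L}/2$, so the maximum principle bounds its entries by $e^{Ct^2L}$, uniformly in $\tau$. Evaluating at $u=e^{\sigma_*}$ and using (\ref{Plow}), we see that the entries of $T(e^{\sigma_*})$ are at most $e^{Ct^2L}$ in modulus. From (\ref{jet}),
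\begin{equation}\label{jet2}
|h^{(n)}(\sigma_*+i\tau)|\leq e^{Ct^2L}x_*^{-\nu_k}|F_K(s_*)|,\qquad n=0,\ldots,t-1 .
\end{equation}

Finally, replace $f$ by $h$ in the Wronskian in (\ref{FK}), which does not change it, and expand along the last column. We get
\[ F_K=\sum_{n=0}^kA_n(x)h^{(n)}, \]
where the $A_n$ are, up to sign, minors of $J$. The quotients $A_n/P_k$ are the coefficients of the operator $h\mapsto h_k$, so $x^{\nu_k}$ divides every $A_n$. Hence $|A_n(x)|\leq e^{2t^2L}|x|^{\nu_k}$ for $|x|\leq1$. Since $|x(\sigma_*+i\tau)|\leq2x_*$, the powers of $x_*$ cancel when we insert (\ref{jet2}), and (\ref{low2}) follows. \fp

We use Jensen's formula in the following form. Let $G$ be holomorphic with $|G|\leq M$ on the disk $|s-\sigma|\leq r$, where $\sigma$ is real, and let $|s_*-\sigma|\leq r/8$. Then
\begin{equation}\label{jensen}
Z\big(G;[\sigma-r/8,\sigma+r/8]\big)\leq\log\frac M{|G(s_*)|}.
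\end{equation}
To see this, apply the formula in the disk with center $s_*$ and radius $7r/8$. The zeros in question lie within $r/4$ of $s_*$, and $7/2>e$.

\begin{lemma}\label{count}
Let $(I,K,\rho)$ be dominated. Suppose that either $y=1$ and $I\subset[-4L,0]$, or $2\leq y\leq t$ and $I\subset[-4yL,-2yL]$. Then
\[ Z(F_K;I)\leq Ct^2L^2\sqrt y . \]
\end{lemma}

{\bf Proof.} Let $y=1$ and $G=F_K/(c_\rho g_\rho)$. Fix $\sigma\in I$. By (\ref{FK}) and Lemmas \ref{wronsk} and \ref{complex}, $|G|\leq e^{Ct^2L}$ on the disk $|s-\sigma|\leq r(\sigma)$. Take $\sigma_*,s_*$ from Lemma \ref{lower}. Then $|s_*-\sigma|\leq2\eta\leq r(\sigma)/8$ and $|g_\rho(s_*)|\leq e\,g_\rho(\sigma_*)$. Thus (\ref{low1}), with $j=\rho$, gives $|G(s_*)|\geq e^{-Ct^2L}$. By (\ref{jensen}), $F_K$ has at most $Ct^2L$ real zeros within $r(\sigma)/8$ of $\sigma$. The interval $I$ is covered by at most $C(|I|+\log H)\leq CL$ such neighborhoods, and this case is settled.

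Now let $y\geq2$. Let $I^+$ be the closed $1/H$-neighborhood of $I$ in $\mathbb R$, which lies in $(-\infty,-2L]$, and put
\[ G(s)=\frac{F_K(s)}{c_\rho e^{a_\rho s}},\qquad\mu(\sigma)=\log\sup_{\tau\in\mathbb R}|G(\sigma+i\tau)|,\quad\sigma\in I^+ . \]
For $\re s\leq-2L$ we have $|b_j\lambda(s)|\leq1$. Hence condition i) gives $|c_jg_j(s)|\leq e^5|c_\rho e^{a_\rho s}|$ for $j\notin K$ and $\re s\in I^+$. By (\ref{FK}), $\mu\leq Ct^2L$ on $I^+$, and by the three lines theorem $\mu$ is convex.

Apply (\ref{low1}) at the midpoint of $I^+$, with $j=\rho$. It shows that $\mu\geq-Ct^2Ly$ at a point of the middle half of $I^+$. Convexity and the upper bound then give $\mu\geq-Ct^2Ly$ on all of $I^+$. Thus the oscillation $V$ of $\mu$ on $I^+$ satisfies
\[ V\leq Ct^2Ly . \]

Fix $\sigma\in I$ and let $r=\operatorname{dist}(\sigma,\partial I^+)\geq1/H$. On $[\sigma-r/2,\sigma+r/2]$ the slopes of $\mu$ are at most $2V/r$ in absolute value. Put
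\[ n=\lceil\sqrt y\,\rceil\leq t,\qquad r_1=\frac r{4n}\geq16\eta . \]
Divide $[\sigma-r/4,\sigma+r/4]$ into $8n$ intervals of length $r_1/4$, with midpoints $\sigma_1,\ldots,\sigma_{8n}$. Let $v_m$ be the increase of the slope of $\mu$ on $(\sigma_m-r_1,\sigma_m+r_1)$. These open intervals lie in $[\sigma-r/2,\sigma+r/2]$ and cover no point more than $8$ times. Therefore,
\[ \sum_{m=1}^{8n}v_m\leq\frac{32V}r . \]

Let $\Lambda_m$ be the affine function which agrees with $\mu$ at $\sigma_m\pm r_1$. Between these two points, $0\leq\Lambda_m-\mu\leq r_1v_m$. In particular, $|Ge^{-\Lambda_m}|\leq1$ on the disk $|s-\sigma_m|\leq r_1$. Take $\sigma_*,s_*$ from Lemma \ref{lower} applied at $\sigma_m$. Then $|s_*-\sigma_m|\leq r_1/8$, and (\ref{low2}) gives
\[ \log|G(s_*)|\geq\mu(\sigma_*)-Ct^2L . \]
We also have $|\Lambda_m(\re s_*)-\Lambda_m(\sigma_*)|\leq2VH\eta\leq CL$. Applying (\ref{jensen}) to $Ge^{-\Lambda_m}$, we find at most $Ct^2L+r_1v_m$ zeros in the $m$-th interval. Summing over $m$,
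\[ Z\big(F_K;[\sigma-r/4,\sigma+r/4]\big)\leq Cnt^2L+\frac{8V}n\leq Ct^2L\sqrt y . \]
The interval $I$ is covered by at most $C\log(H|I^+|)\leq CL$ intervals of this form, which completes the proof. \fp

\section{Proof of the main results and their consequences}

{\bf Proof of Theorem \ref{teo:2}.} Admissibility passes to subfamilies, and the bound increases with $t$. Expressing (\ref{f}) in a basis chosen among its terms, we may therefore assume that the terms are linearly independent and that all $c_j\neq0$. If a single term remains there are no zeros, so we still have $t\geq2$. The hypotheses are symmetric under $x\mapsto1-x$, so it suffices to count the zeros in $(0,1/2]$. After replacing $H$ by $2H$, the assumptions of Section 2 are fulfilled, and we must bound $Z(f;(-\infty,0])$.

Set
\[ Y=t^{2/3}L^{-4/3},\qquad\mbox{so that}\qquad t^3/Y=t^{7/3}L^{4/3}. \]
If $Y<1$, the result follows from (\ref{total}) with $y=1$. Assume that $Y\geq1$. By (\ref{total}),
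\begin{equation}\label{tail}
Z\big(f;(-\infty,-YL]\big)\leq t+6\,t^{7/3}L^{4/3}.
\end{equation}

The interval $[-YL,0]$ is covered by $\Delta_1=[-4L,0]$ and the intervals $\Delta_y=[-4yL,-2yL]$, where $y=2,4,8,\ldots$ and $y\leq Y$. There are at most $C\log t$ of them. Fix one, $\Delta_y$, and take
\[ \kappa=(tL)^{2/3}\sqrt y . \]
Since $1\leq y\leq Y$, we have $1\leq\kappa\leq t$. Lemma \ref{cut} divides $\Delta_y$ into at most $C(t/\kappa)\log t$ intervals $I$, each in a dominated triple $(I,K,\rho)$ with $|K|\leq\kappa$. For each of them, (\ref{partial}) and Lemma \ref{count} give
\[ Z(f;I)\leq Ct^2L^2\sqrt y+\kappa+\frac{4\kappa^3}y\leq Ct^2L^2\sqrt y . \]
Consequently,
\[ Z(f;\Delta_y)\leq C\,\frac{t\log t}\kappa\,t^2L^2\sqrt y=C\,t^{7/3}L^{4/3}\log t . \]
Adding these bounds over $y$, together with (\ref{tail}), we obtain the theorem. \fp

{\bf Proof of Theorem \ref{teo:1}.} We follow the reduction used in \cite{LRW} and \cite{KPT}, keeping track of the size of the exponents. If the coefficients of $\Phi$ all have the same sign, there are no positive solutions.

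Suppose that the three exponent vectors of $\Phi$ are collinear. By Descartes' rule, the positive zeros of $\Phi$ form at most two curves on which a Laurent monomial is constant. Along each curve, $\Psi$ is a linear combination of at most $t$ powers of a positive parameter. Hence there are at most $2(t-1)$ isolated positive solutions.

In the remaining case, divide $\Phi$ by the term whose sign differs from that of the other two. The equation $\Phi=0$ becomes $x+z=1$, where $x$ and $z$ are positive multiples of Laurent monomials in $X,Y$. Their exponent vectors are linearly independent, with integer entries of absolute value at most $D$. The absolute value $q$ of their determinant satisfies $1\leq q\leq2D^2$, and $(X,Y)\mapsto(x,z)$ is a diffeomorphism of the positive quadrant. By Cramer's rule, each monomial of $\Psi$ is a positive multiple of $x^\alpha z^\beta$ with $q\alpha,q\beta\in\mathbb Z$ and $|\alpha|,|\beta|\leq2D^2$.

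Thus the positive solutions correspond to the zeros in $(0,1)$ of a function (\ref{f}) whose exponents are $2D^2$-admissible. If this function vanishes identically, no solution is isolated. Otherwise, Theorem \ref{teo:2} applies. We may assume that $t\leq(D+1)^2$, and then $\log(2tD^2)\leq C\log D$. \fp

{\bf Proof of Corollary \ref{cor:1}.} By Theorem \ref{teo:1}, $t^\varepsilon\leq C(\log t)^2(\log D)^{4/3}$. Raise both sides to the power $3/4$. \fp

{\bf Proof of Corollary \ref{cor:2}.} Take $H=At^2/\varepsilon$. Each of the $t(t-1)$ inequalities in condition b) fails on a subset of the cube of relative measure at most $1/H$. Hence the $H$-admissible exponents have relative measure at least $1-\varepsilon$, and Theorem \ref{teo:2} applies to them. \fp

\begin{rem}
The size of the exponents enters the proof in two ways. It limits the cancellation among the terms, through Lemma \ref{wronsk}. It also limits the number of scales which must be examined in Lemma \ref{count}. On the other hand, Lemma \ref{cut}, inequality (\ref{diamond}), and the case $y=1$ of Lemma \ref{rolle} hold for arbitrary real exponents. We do not know whether the factor $(\log D)^{4/3}$ can be removed from Theorem \ref{teo:1}, and we have no reason to believe that the exponent $7/3$ is sharp.
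\end{rem}

\end{document}
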